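\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title[$K$-divisibility, dimension and spectrum]{On the $K$-divisibility constant for Hilbert couples of given dimension or given spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameur and Cwikel showed that Hilbert couples of the form $(U\oplus V,U)$ have $K$-divisibility constant $2/\sqrt3$. We determine, for every $n$, the supremum $\Gamma_n$ of the $K$-divisibility constants of all $n$-dimensional Hilbert couples. It is given by an explicit recursion, with $\Gamma_2=2/\sqrt3$, $\Gamma_3=5/4$ and $2-\Gamma_n\sim(2\pi/n)^{2/3}$. We solve the same problem for weighted couples $(\ell^p_n,\ell^q_n)$, for all $1\le p,q\le\infty$. For an arbitrary Hilbert couple we find the difference between $2$ and its $K$-divisibility constant, up to absolute factors, in terms of a packing number of the spectrum. For a long interval of spectrum we obtain the exact asymptotics.
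\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The constant studied in this paper comes from the following theorem of Brudnyi and Krugljak \cite[Theorem 3.2.7]{bk}.

\begin{theorem}\label{bkthm}
For each Banach couple $\vec E=(E_0,E_1)$ there is a number $C$ with the following property. Let $a\in E_0+E_1$, and let $\phi_1,\phi_2,\dots$ be positive concave functions on $(0,\infty)$ such that $\sum_i\phi_i(1)<\infty$ and $K(t,a;\vec E)\le\sum_i\phi_i(t)$ for all $t>0$. Then $a=\sum_ia_i$ in $E_0+E_1$, where $K(t,a_i;\vec E)\le C\phi_i(t)$ for all $i$ and $t$.
\end{theorem}

The infimum of these numbers $C$ is the \emph{$K$-divisibility constant} $\gamma(\vec E)$. We consider only non-zero couples, so that $\gamma(\vec E)\ge1$. We use real scalars, since $\gamma$ is unchanged when a complex couple is regarded as a real one.

Cwikel, Jawerth and Milman \cite{cjm} proved that $\gamma(\vec E)\le3+2\sqrt2$ always, and Cwikel \cite{cw} proved that $\gamma(\vec E)\le4$ for couples of lattices. Exact values other than $1$ are scarce. The main result of Ameur and Cwikel \cite{ac} is that
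\[
\gamma(U\oplus V,U)=2/\sqrt3
\]
for non-trivial Hilbert spaces $U$ and $V$. For general two-dimensional Hilbert couples they obtained the bound $\sqrt2$, and for $(\ell^2_2,\ell^\infty_2)$ the bound $1.2071\ldots$. They asked whether $2/\sqrt3$ is an upper bound for all Hilbert couples. Dmitriev \cite{dm} later obtained the lower bound $p^{1/p}(p')^{1/p'}$ for the constant of weighted $L^p$ couples, where $1/p+1/p'=1$. For $p=2$ this equals $2$, so the answer is negative when the dimension is unrestricted.

Our aim is to find out how the constant passes from $2/\sqrt3$ to $2$. We first settle the extremal problem in each dimension. Let $\Gamma_n$ be the unique number $C$ for which there are $0=x_0\le x_1\le\dots\le x_n=C$ with
\begin{equation}\label{rec2}
(1+x_{k-1}^2)\bigl(1+(C-x_k)^2\bigr)=C^2,\qquad k=1,\dots,n.
\end{equation}
We prove (Theorem \ref{hilb}) that
\[
\sup\{\gamma(\vec H):\vec H\text{ is a Hilbert couple},\ \dim(H_0+H_1)=n\}=\Gamma_n .
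\]
The first few values, and the asymptotic behaviour, are
\[
\Gamma_2=\frac2{\sqrt3},\qquad\Gamma_3=\frac54,\qquad
\Gamma_4=\sqrt{\frac{2\sqrt{13}-2}3},\qquad
2-\Gamma_n\sim\Bigl(\frac{2\pi}n\Bigr)^{2/3}.
\]
Thus the bound proposed in \cite{ac} holds in dimension two and fails in dimension three. The proof also gives the exact supremum for the couples $(\ell_n^p(w_0),\ell_n^q(w_1))$, for all $n$, $p$ and $q$ (Theorem \ref{pq}).

We then turn to individual Hilbert couples, of any dimension. Let $\nu(\vec H)$ be the supremum of those $n$ for which the spectrum of $\vec H$ contains $n$ points of $(0,\infty)$ with consecutive ratios at least $n$. (Put $\nu(\vec H)=1$ if it contains no point of $(0,\infty)$.) We prove that
\[
c_1\,\nu(\vec H)^{-2/3}\le2-\gamma(\vec H)\le c_2\,\nu(\vec H)^{-2/3}
\]
with absolute positive constants. This follows from a sharper statement, Theorem \ref{spec}. The same theorem shows that the largest constant of a Hilbert couple with $\|\cdot\|_1\le\|\cdot\|_0\le R\|\cdot\|_1$ is
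\begin{equation}\label{interval}
2-(1+o(1))\Bigl(\frac{4\pi\log\log R}{3\log R}\Bigr)^{2/3},\qquad R\to\infty .
\end{equation}

We use three ideas from earlier work. As in \cite{ac}, we compute $\gamma$ through operators on weighted $L^1$ couples. The relevance of monotone optimal decompositions to $K$-divisibility was shown by Cwikel and Keich \cite{ck}. Finding the best constant of a finite inequality from a recursion is a method of de Bruijn \cite{db1,db2}.

Section \ref{prelim} contains a dual formula for $\gamma$ and the reduction to finite spectra. Section \ref{fin} treats couples of dimension $n$, and Section \ref{gen} treats arbitrary Hilbert couples.

\section{Notation and two general reductions}\label{prelim}

\subsection{A dual formula in finite dimensions.}
Let $\vec E$ consist of $\R^n$ with two norms $\|\cdot\|_0$ and $\|\cdot\|_1$. Denote their duals with respect to $\langle a,b\rangle=\sum a_jb_j$ by $\|\cdot\|_0^*$ and $\|\cdot\|_1^*$. For $a,b\in\R^n$ and $t>0$ put
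\[
\phi(t)=K(t,a;\vec E),\qquad
\chi(t)=\min_{b=b^0+b^1}\bigl(\|b^0\|_0^*+t^{-1}\|b^1\|_1^*\bigr).
\]
Thus $\chi(t)$ is the maximum of $\langle v,b\rangle$ subject to $\max(\|v\|_0,t\|v\|_1)\le1$. The functions $\phi(t)$ and $\chi(1/t)$ are concave, proportional to $t$ near $0$, and constant near $\infty$. Hence there are unique finite positive measures $\mu_a$, $\mu_b^*$ with compact support in $(0,\infty)$ such that
\[
\phi(t)=\int\min(1,t/s)\,d\mu_a(s),\qquad\chi(t)=\int\min(1,s/t)\,d\mu_b^*(s).
\]
Explicitly, $d\mu_a=-t\,d\phi'$. Define
\begin{equation}\label{defM}
M(a,b)=\int\chi\,d\mu_a=\int\phi\,d\mu_b^*.
\end{equation}
The two integrals agree by Fubini's theorem. They show that $M$ is a norm in each variable when the other is non-zero, and that $M$ increases with $\phi$ and with $\chi$.

\begin{lemma}\label{dual}
We have $\gamma(\vec E)=\max_{a,b\ne0}\langle a,b\rangle/M(a,b)$.
\end{lemma}

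\begin{proof}
We use the following known formula (see \cite[(2.1) and Theorem 2.3]{ac}, and also \cite[Proposition 1.40]{cn}). For each $a$, choose any couple $\vec P$ of weighted $L^1$ spaces and any $f$ with $K(\cdot,f;\vec P)=K(\cdot,a;\vec E)$. Let $c_a$ be the infimum of the norms of the operators $T:\vec P\to\vec E$ with $Tf=a$. Then $\gamma(\vec E)=\sup_ac_a$.

Take $\vec P=(L^1(d\mu_a),L^1(t^{-1}d\mu_a))$ and $f=1$. Every operator has the form $Th=\int hv\,d\mu_a$ with $v$ taking values in $\R^n$, and its norm is the essential supremum of $\max(\|v(t)\|_0,t\|v(t)\|_1)$. So the convex set $\{T1:\|T\|\le1\}$ has support function $M(a,\cdot)$. Therefore $c_a=\sup_b\langle a,b\rangle/M(a,b)$. The maximum is attained by continuity and homogeneity.
\end{proof}

\subsection{The spectrum of a Hilbert couple.}
Two facts follow at once from the definition of $\gamma$. First, changing both norms by factors between $1/c$ and $c$ changes $\gamma$ by a factor of at most $c^2$. Second, if a projection is contractive on both spaces, then its range inherits the $K$-functional, and the constant of the range is at most that of the couple.

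Hilbert couples are weighted $L^2$ couples (cf.\ \cite{sed}); we recall why. Give $H_0+H_1$ the quotient norm of the Hilbert sum $H_0\oplus H_1$. The inclusions $i_j:H_j\to H_0+H_1$ satisfy $i_0i_0^*+i_1i_1^*=I$, and $H_j$ is the range of $(i_ji_j^*)^{1/2}$ with the range norm. By the spectral theorem and a change of measure, we may therefore assume that
\[
\|a\|_j=\|w_ja\|_{L^2},\qquad w_0=\max(1,\tau),\quad w_1=\max(1,1/\tau),
\]
where $\tau$ is measurable with values in $[0,\infty]$. Functions in $H_j$ vanish where $w_j=\infty$.

The \emph{spectrum} $\sigma(\vec H)\subset[0,\infty]$ is the essential range of $\tau$. It has at most $\dim(H_0+H_1)$ points. For $(U\oplus V,U)$ it is $\{0,1\}$. For $F=\{t_1<\dots<t_n\}\subset(0,\infty)$ we let $\vec H_F$ be $\R^n$ with
\[
\|a\|_0^2=|a|^2=\sum a_j^2,\qquad\|a\|_1^2=\sum a_j^2/t_j^2 .
\]

\begin{lemma}\label{red}
Let $\vec H$ be a Hilbert couple, and let $\sigma_k$ be the image of $\sigma(\vec H)$ under the truncation $t\mapsto\max(1/k,\min(t,k))$.

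(a) $\gamma(\vec H)\ge\gamma(\vec H_F)$ for every finite non-empty $F\subset\sigma(\vec H)\cap(0,\infty)$.

(b) $\gamma(\vec H)\le\sup\{\gamma(\vec H_F):F\subset\sigma_k\text{ finite},\ k\ge1\}$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma(\vec H)=F$ is a finite subset of $(0,\infty)$. Choose one non-zero vector supported on each level set of $\tau$. The orthogonal projection onto their span is contractive on both spaces, and its range is isometric to $\vec H_F$. Every element lies in such a range, so $\gamma(\vec H)=\gamma(\vec H_F)$.

For (a), restrict to the set where $\tau$ is within a factor $1+\eps$ of $F$, replace $\tau$ there by the nearest point of $F$, and let $\eps\to0$.

For (b), let $\vec H^k$ be the couple obtained by truncating $\tau$, and let $C$ exceed the supremum in (b). Uniform approximation of the truncated function by simple functions with values in $\sigma_k$ gives $\gamma(\vec H^k)<C$. The weights of $\vec H^k$ are $\min(w_j,k)$. So its $K$-functionals $K_k(t,\cdot)$ are equivalent norms on $L^2$ which increase with $k$. Taking weak limits of optimal decompositions and using monotone convergence, we see that they tend to $K(t,\cdot\,;\vec H)$.

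Given $a$ and $\phi_i$ as in Theorem \ref{bkthm}, write $a=\sum_ia_i^k$ with $K_k(t,a_i^k)\le C\phi_i(t)$. Then $\|a_i^k\|_{L^2}\le C\phi_i(1)$. Along a subsequence each $a_i^k$ therefore has a weak limit $a_i$, and $a=\sum a_i$. By weak lower semicontinuity, $K_l(t,a_i)\le C\phi_i(t)$ for every $l$. Now let $l\to\infty$.
\end{proof}

\section{On the $K$-divisibility constant in dimension $n$}\label{fin}

\subsection{The extremal values.}
Our first main result is the following.

\begin{theorem}\label{hilb}
If the spectrum of a Hilbert couple $\vec H$ has at most $n$ points, and in particular if $\dim(H_0+H_1)\le n$, then $\gamma(\vec H)\le\Gamma_n$. No smaller bound holds for all $n$-dimensional Hilbert couples.
\end{theorem}

We prove a more general statement. For $1<p<\infty$ and $x,y\ge0$ put
\[
N(x,y)=(1+x^{p'})^{1/p'}(1+y^p)^{1/p}.
\]
Let $\Gamma_n(p)$ be the number $C$ for which there are non-negative $x_k,y_k$ with
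\begin{equation}\label{rec}
x_0=0,\qquad N(x_{k-1},y_k)=C=x_k+y_k\quad(1\le k\le n),\qquad y_n=0 .
\end{equation}
Its existence and uniqueness are part of Lemma \ref{num}. Thus $\Gamma_n=\Gamma_n(2)$. We also put $\Gamma_n(1)=\Gamma_n(\infty)=1$. The norm of $\ell_n^p(w)$ is $\|wa\|_p$, where vectors are multiplied coordinatewise.

\begin{theorem}\label{pq}
For all $n\ge1$ and $1\le p,q\le\infty$,
\[
\sup_{w_0,w_1\in(0,\infty)^n}\gamma\bigl(\ell_n^p(w_0),\ell_n^q(w_1)\bigr)=\max\{\Gamma_n(p),\Gamma_n(q)\}.
\]
If $n\ge2$ and $1<p,q<\infty$, the supremum is not attained.
\end{theorem}

Theorem \ref{hilb} follows from the case $p=q=2$ and Lemma \ref{red}(b). Until the last step of the proof we assume that $1<p,q<\infty$.

For $f,g\in[0,1]$ write $\tilde f=(1-f^p)^{1/p}$ and $\tilde g=(1-g^{p'})^{1/p'}$. H\"older's inequality for the vectors $(f,\tilde f,y)$ and $(g,x,\tilde g)$ gives
\begin{equation}\label{hold}
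fg+x\tilde f+y\tilde g\le N(x,y).
\end{equation}

\begin{lemma}\label{num}
There is exactly one $C$ for which \eqref{rec} has a solution. Moreover
\[
1\le\Gamma_n(p)=\Gamma_n(p')<\Gamma_{n+1}(p)<p^{1/p}(p')^{1/p'}.
\]
For $a,b\in(0,\infty)^n$, with $A_k=\|(a_j)_{j\le k}\|_p$ and $B_k=\|(b_j)_{j\ge k}\|_{p'}$, we have
\begin{equation}\label{disc}
\langle a,b\rangle\le\Gamma_n(p)\sum_{k=1}^n(A_k-A_{k-1})B_k ,
\end{equation}
and equality holds for some $a$ and $b$.
\end{lemma}

\begin{proof}
Put $C_*=p^{1/p}(p')^{1/p'}$. We have $x+y\le N(x,y)$, with equality on the curve $x^{p'}y^p=1$. Also $x+y\ge C_*x^{1/p}y^{1/p'}$, and the range of $x+y$ on that curve is $[C_*,\infty)$.

Fix $C\ge1$ and start from $x_0=0$. As long as $N(x_{k-1},0)\le C$, the middle equations in \eqref{rec} determine $y_k\ge0$ and $x_k\in[x_{k-1},C]$. The number $x_k$ increases with $x_{k-1}$ and is continuous in $(x_{k-1},C)$. If $C\ge C_*$, this map has a fixed point in $(0,C)$, so the recursion continues for ever with $y_k>0$.

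The set of those $C\ge1$ which allow $n$ steps is closed. Any such $C$ with $y_n>0$ is an interior point of this set in $\R$. Its least element therefore has $y_n=0$, which proves existence. We have also shown that every solution has $C<C_*$. Since $N(C,0)>C$ and $N(0,C)>C$, a solution has $0<x_k<C$ for $0<k<n$.

Consider any solution. Apply \eqref{hold} with $f=a_k/A_k$ and $g=b_k/B_k$ to get
\[
a_kb_k+x_{k-1}A_{k-1}B_k+y_kA_kB_{k+1}\le CA_kB_k ,
\]
where $A_0=B_{n+1}=0$. Summation gives \eqref{disc} with the constant $C$. Since $x_{k-1}+y_k\le C<C_*$, we have $x_{k-1}^{p'}y_k^p<1$, and we can define $f_k,g_k\in(0,1]$ by
\begin{equation}\label{fg}
f_k^p=\frac{1-x_{k-1}^{p'}y_k^p}{1+x_{k-1}^{p'}},\qquad
g_k^{p'}=\frac{1-x_{k-1}^{p'}y_k^p}{1+y_k^p}.
\end{equation}
The vectors $(f_k^p,\tilde f_k^p,y_k^p)$ and $(g_k^{p'},x_{k-1}^{p'},\tilde g_k^{p'})$ are proportional, so equality holds in \eqref{hold}. We have $f_1=g_n=1$, and all the other $f_k,g_k$ are less than $1$. The relations $A_n=B_1=1$, $A_{k-1}=\tilde f_kA_k$ and $B_{k+1}=\tilde g_kB_k$ therefore define positive vectors $a_k=f_kA_k$, $b_k=g_kB_k$ for which equality holds. So $C$ is the best constant in \eqref{disc}, and hence unique.

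The substitution $x_k\mapsto C-x_{n-k}$ interchanges $p$ and $p'$. Finally, for $C=\Gamma_{n+1}(p)$ we have $y_n>0$, so $\Gamma_n(p)<C$.
\end{proof}

\subsection{An inequality for monotone paths.}
Let $U,V$ be continuous on $[0,1]$, with $U$ non-decreasing, $V$ non-increasing and $U(0)=V(1)=0$. Put
\[
[U,V]=\int V\,dU=\int U\,|dV|=\iint_{r\le r'}dU(r)\,|dV(r')| .
\]
We call a pair of continuous paths $X,Y:[0,1]\to(0,\infty)^n\cup\{0\}$ \emph{ordered} if the following conditions hold.
\begin{itemize}
\item Each $X_j$ is non-decreasing, each $Y_j$ is non-increasing, and $X(0)=Y(1)=0$.
\item For $i<j$, the ratios $X_j/X_i$ and $Y_j/Y_i$ are non-decreasing where defined.
\end{itemize}
The central step of the proof is that \eqref{disc} extends to ordered pairs with the same constant.

\begin{lemma}\label{path}
Let $X,Y$ be ordered. Define the functions $A_k=\|(X_j)_{j\le k}\|_p$ and $B_k=\|(Y_j)_{j\ge k}\|_{p'}$, and the numbers $Q_k=[A_k,B_{k+1}]$, so that $Q_0=Q_n=0$. Then each $A_k-A_{k-1}$ is non-decreasing, and for all $x,y\ge0$
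\begin{equation}\label{loc}
[X_k,Y_k]+xQ_{k-1}+yQ_k\le N(x,y)\,[A_k,B_k].
\end{equation}
Furthermore
\begin{equation}\label{glob}
\sum_{k=1}^n[X_k,Y_k]\le\Gamma_n(p)\,\bigl[\|X\|_p,\|Y\|_{p'}\bigr],
\end{equation}
with strict inequality if $n\ge2$ and the right side is positive.
\end{lemma}

\begin{proof}
We may assume that neither path vanishes identically. Fix $k$ and write $A=A_k$, $B=B_k$, $f=X_k/A$ and $g=Y_k/B$. By the ratio conditions, $f$ is non-decreasing and $g$ is non-increasing. Extend them continuously, as constants, to the intervals where $X=0$ or $Y=0$. The function $A_k-A_{k-1}=A(1-\tilde f)$ is then non-decreasing.

Let $\varpi$ be the measure $dA(r)\,|dB(r')|$ on $\{r\le r'\}$. Its mass is $[A,B]$, and
\[
Q_{k-1}=\int A\tilde f\,|dB|=\int\tilde f(r')\,d\varpi,\qquad
Q_k=\int B\tilde g\,dA=\int\tilde g(r)\,d\varpi .
\]
We have $\int_r^1f\,|dB|=f(r)B(r)+\int_r^1B\,df$ and $\int_0^{r'}g\,dA\ge g(r')A(r')$. Since $df\ge0$, it follows that
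\begin{align*}
\int f(r')g(r)\,d\varpi
&=\int fgB\,dA+\int B(r')\Bigl(\int_0^{r'}g\,dA\Bigr)df(r')\\
&\ge\int fgB\,dA+\int gAB\,df=\int gB\,d(fA)=[X_k,Y_k].
\end{align*}
So \eqref{loc} follows by applying \eqref{hold} to $f(r')$ and $g(r)$ and integrating against $\varpi$.

Now take $(x,y)=(x_{k-1},y_k)$ from \eqref{rec} and sum over $k$. With $C=\Gamma_n(p)$ we obtain
\[
\sum_k[X_k,Y_k]\le C\sum_k[A_k-A_{k-1},B_k]\le C\sum_k[A_k-A_{k-1},B_1]=C[A_n,B_1].
\]
The loss in the second inequality is at least $C\int(B_1-B_n)(1-A_{n-1}/A_n)\,dA_n$. If $n\ge2$, the integrand is positive wherever $A_nB_1>0$. This proves the last assertion.
\end{proof}

\subsection{The estimate from above.}\label{above}
Let $\vec E=(\ell^p_n(w_0),\ell^q_n(w_1))$ and $a,b\in(0,\infty)^n$. We first express $\langle a,b\rangle$ and $M(a,b)$ in terms of paths. Put
\[
\kappa_j=\frac{(w_{0j}a_j)^p}{(w_{1j}a_j)^q},\qquad
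\kappa_j^*=\frac{(b_j/w_{1j})^{q'}}{(b_j/w_{0j})^{p'}},
\]
and for $s,u\in[0,\infty]$ define $\omega_j,\psi_j\in[0,1]$ by
\begin{equation}\label{omega}
\frac{\omega_j^{p-1}}{(1-\omega_j)^{q-1}}=\frac s{\kappa_j},\qquad
\frac{\psi_j^{q'-1}}{(1-\psi_j)^{p'-1}}=\frac u{\kappa_j^*}.
\end{equation}
For $0<s<\infty$, the decomposition $a=\omega a+(1-\omega)a$ is the unique minimizer of $\frac1p\|a^0\|_0^p+\frac sq\|a^1\|_1^q$ over $a=a^0+a^1$. By convexity, the decompositions with $s\in[0,\infty]$ are exactly those in which neither norm can be lowered without raising the other. They are therefore exactly the decompositions which are optimal for some $\phi(t)$.

For fixed $t$ the optimal values of $s$ form a closed interval. These intervals move to the right as $t$ grows; they equal $\{0\}$ for small $t$ and $\{\infty\}$ for large $t$. The same statements hold for $u$, the decomposition $b=(1-\psi)b+\psi b$, and $\chi(t)$.

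Let $t$ run through a sufficiently large compact subinterval of $(0,\infty)$, pausing to traverse each non-degenerate interval of optimal values. This gives continuous non-decreasing functions $t,s,u$ of $r\in[0,1]$, such that $s$ and $u$ go from $0$ to $\infty$ and are always optimal for $t$. Along this path put
\begin{gather*}
X=w_0\omega a,\quad X'=w_1(1-\omega)a,\quad Y=(1-\psi)b/w_0,\quad Y'=\psi b/w_1,\\
\xi_0=\|X\|_p,\quad\xi_1=\|X'\|_q,\quad\eta_0=\|Y\|_{p'},\quad\eta_1=\|Y'\|_{q'}.
\end{gather*}
Thus $\phi(t)=\xi_0+t\xi_1$ and $\chi(t)=\eta_0+\eta_1/t$. Since $\int(1-\psi_j)\,d\omega_j+\int(1-\omega_j)\,d\psi_j=1$, we have
\begin{equation}\label{split}
a_jb_j=[X_j,Y_j]+[Y_j',X_j'].
\end{equation}

Optimality at two times $r<r'$ shows that the increments satisfy $t(r)|\Delta\xi_1|\le\Delta\xi_0\le t(r')|\Delta\xi_1|$. Hence $d\xi_0=t\,|d\xi_1|$. It follows that $\int\min(1,T/t)\,d\xi_0=\phi(T)$ for all $T$, so $\mu_a$ is the image of $d\xi_0$ under $t$. Therefore
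\begin{equation}\label{area}
M(a,b)=\int(\eta_0+\eta_1/t)\,d\xi_0=[\xi_0,\eta_0]+[\eta_1,\xi_1].
\end{equation}

\begin{lemma}\label{ord}
If both $\kappa_j$ and $\kappa_j^*$ are non-decreasing in $j$, then the pairs $X,Y$ and $Y',X'$ are ordered.
\end{lemma}

\begin{proof}
We have $\omega_1\ge\dots\ge\omega_n$, and \eqref{omega} gives
\[
\frac{d\log\omega_j}{d\log s}=\frac{1-\omega_j}{L_j},\qquad
\frac{d\log(1-\omega_j)}{d\log s}=-\frac{\omega_j}{L_j},
\]
where $L_j=(p-1)(1-\omega_j)+(q-1)\omega_j$. Both right sides are decreasing functions of $\omega_j$, so they are non-decreasing in $j$. The same argument applies to $\psi_j$.
\end{proof}

For $\vec H_F$ we have $\kappa_j=\kappa_j^*=t_j^2$, so the hypothesis of Lemma \ref{ord} always holds. For general $p$ and $q$ we show that it holds for extremal vectors.

\begin{proof}[Proof of the upper bound in Theorem \ref{pq}]
We use induction on $n$. Let $a,b$ attain the maximum in Lemma \ref{dual}. We may assume that $a,b\ge0$. If $a_jb_j=0$ for some $j$, replace both $a_j$ and $b_j$ by $0$. This does not increase $M$, so the induction hypothesis gives the smaller bound $\max\{\Gamma_{n-1}(p),\Gamma_{n-1}(q)\}$. We may thus assume that all coordinates are positive, and that $\kappa_1\le\dots\le\kappa_n$.

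The dual norm of $K(t,\cdot)$ is $\max(\|\cdot\|_0^*,t^{-1}\|\cdot\|_1^*)$, which is strictly convex. So $K(t,\cdot)$ has a gradient $z(t)$ at $a$. The non-negative function $\gamma(\vec E)M(\cdot,b)-\langle\cdot,b\rangle$ vanishes at $a$, so \eqref{defM} gives
\[
b=\gamma(\vec E)\int z(t)\,d\mu_b^*(t).
\]
If $s$ is optimal for $t$, then $z(t)$ is a norming functional for $\omega a$ in $\|\cdot\|_0$, and $z(t)/t$ is one for $(1-\omega)a$ in $\|\cdot\|_1$. Consequently, up to positive factors independent of $j$,
\begin{itemize}
\item $a_jz_j(t)/(w_{0j}a_j)^p$ equals $\omega_j^{p-1}$ if $s>0$, and $1/\kappa_j$ if $s=0$;
\item $a_jz_j(t)/(w_{1j}a_j)^q$ equals $(1-\omega_j)^{q-1}$ if $s<\infty$, and $\kappa_j$ if $s=\infty$.
\end{itemize}
After integration we find that $U_j=a_jb_j/(w_{0j}a_j)^p$ is non-increasing in $j$, and that $V_j=a_jb_j/(w_{1j}a_j)^q$ is non-decreasing. Hence $\kappa_j^*=V_j^{q'-1}/U_j^{p'-1}$ is non-decreasing.

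By Lemma \ref{ord} we can apply \eqref{glob} to $X,Y$ with exponent $p$, and to $Y',X'$ with exponent $q'$. Using \eqref{split} and \eqref{area}, we get
\[
\langle a,b\rangle\le\Gamma_n(p)[\xi_0,\eta_0]+\Gamma_n(q')[\eta_1,\xi_1]\le\max\{\Gamma_n(p),\Gamma_n(q)\}\,M(a,b).
\]
At least one of the two brackets is positive, so the first inequality is strict if $n\ge2$.
\end{proof}

\subsection{The estimate from below.}\label{below}
Take $\|v\|_0=\|v\|_p$ and $\|v\|_1=\|(v_j/t_j)\|_q$, where $t_{j+1}\ge\rho t_j$. Let $a,b$ be the extremal vectors constructed in Lemma \ref{num}, with $A_k,B_k$ as in that lemma. Put $\Delta_k=A_k-A_{k-1}$ and $\tau_k=t_k\Delta_k/a_k$. Suppose that $\rho$ is so large that $\tau_1\le\dots\le\tau_n$, and put $\tau_0=0$, $\tau_{n+1}=\infty$. For $\tau_k\le t<\tau_{k+1}$,
\[
\phi(t)\le A_k+t\sum_{j>k}a_j/t_j=\sum_j\Delta_j\min(1,t/\tau_j).
\]
Integration against $\mu_b^*$ gives $M(a,b)\le\sum\Delta_k\chi(\tau_k)$. Since $\chi(\tau_k)\le B_k+\tau_k^{-1}\sum_{j<k}t_jb_j$, we obtain
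\begin{equation}\label{low}
M(a,b)\le\frac{\langle a,b\rangle}{\Gamma_n(p)}+\sum_{j<k}\rho^{j-k}a_kb_j .
\end{equation}
Let $\rho\to\infty$. By Lemma \ref{dual}, the supremum in Theorem \ref{pq} is at least $\Gamma_n(p)$. Interchanging the two spaces does not change $\gamma$, so it is also at least $\Gamma_n(q)$.

Finally, the supremum is a continuous function of $(1/p,1/q)\in[0,1]^2$, because the norms of $\ell^{p_1}_n(w)$ and $\ell^{p_2}_n(w)$ differ by a factor of at most $n^{|1/p_1-1/p_2|}$. By Lemma \ref{num}, $\Gamma_n(p)\to1$ as $p\to1$ or $p\to\infty$. This gives the endpoint cases and completes the proof of Theorems \ref{pq} and \ref{hilb}.\qed

\subsection{Examples and asymptotics.}

\begin{remark}
For $n=2$, \eqref{rec2} is solved by $(x_k)=(0,1/\sqrt3,2/\sqrt3)$. So every couple of two Hilbert norms on $\R^2$ has $\gamma<2/\sqrt3$, and this bound is optimal.

For $n=3$ the solution is $(0,\frac12,\frac34,\frac54)$, and extremal vectors are $a=(3,3\sqrt3,8)$ and $b=(8,3\sqrt3,3)$. For example, \eqref{low} gives $\gamma(\vec H_F)>1.16>2/\sqrt3$ when $F=\{1,20,400\}$.

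For $n=4$, symmetry gives $x_2=C/2$, which leads to $3C^4+4C^2=16$.
\end{remark}

\begin{remark}
The couples $(\ell^2_n(w_0),\ell_n^\infty(w_1))$ are, up to isometry, the couples $(L^2,L^\infty)$ over measure spaces consisting of $n$ atoms. The supremum of their constants is therefore $\Gamma_n$ as well. In particular $\gamma(\ell_2^2,\ell_2^\infty)\le2/\sqrt3$, which improves the bound proved in \cite{ac}.
\end{remark}

\begin{lemma}\label{asym}
As $n\to\infty$, we have $2-\Gamma_n\sim(2\pi/n)^{2/3}$.
\end{lemma}

\begin{proof}
Put $C=\Gamma_n$ and $e=1-C^2/4>0$. We use the identities
\begin{equation}\label{D}
N(x,y)^2=(x+y)^2+(1-xy)^2,\qquad D(x):=1-x(C-x)=e+(x-C/2)^2,
\end{equation}
and $\int_\R4D^{-2}\,dx=2\pi e^{-3/2}$. Let $h_k=x_k-x_{k-1}$ and $d_k=1-x_{k-1}y_k$. Then \eqref{rec} says that $d_k^2=h_k(2C-h_k)$. For $x_{k-1}\le x\le x_k$ we have
\[
0\le d_k-D(x)\le Ch_k\le d_k^2 .
\]
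So $J_k:=\int_{x_{k-1}}^{x_k}4D^{-2}dx\ge4h_k/d_k^2\ge1$. Summing gives $n\le2\pi e^{-3/2}$. In particular $C\to2$.

Fix a small $\zeta>0$, and let $[x_{k-1},x_k]$ contain a point $x$ with $|x-C/2|\le\zeta$. Since $d_k\le1$, we have $Ch_k\le C(C-\sqrt{C^2-1})<0.6$ for large $n$. Thus $d_k\le2/3$, and then $d_k\le3D(x)\le3(e+\zeta^2)$. It follows that $J_k=1+O(e+\zeta^2)$. Summing over these $k$ gives
\[
n\bigl(1+O(e+\zeta^2)\bigr)\ge\int_{|x-C/2|\le\zeta}4D^{-2}dx\sim2\pi e^{-3/2}.
\]
Since $\zeta$ is arbitrary and $2-C\sim e$, the lemma follows.
\end{proof}

\section{On the $K$-divisibility constant for an arbitrary Hilbert couple}\label{gen}

\subsection{The dependence on the spectrum.}
The next theorem says that $\gamma(\vec H)$ behaves like $\Gamma_n$ when the spectrum has $n$ points at the multiplicative resolution $n^{2/3}$.

\begin{theorem}\label{spec}
Fix $0<\beta\le1/3$. The following estimates hold as $n\to\infty$, uniformly over all Hilbert couples $\vec H$.

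(i) If $\sigma(\vec H)\cap(0,\infty)$ contains points $t_1,\dots,t_n$ with $t_{j+1}\ge n^{2/3+\beta}t_j$, then
\[
2-\gamma(\vec H)\le(1+o(1))(2\pi/n)^{2/3}.
\]

(ii) If $\sigma(\vec H)\cap(0,\infty)$ is covered by $n$ intervals of the form $[t,n^{2/3-\beta}t]$, then
\[
2-\gamma(\vec H)\ge(1-o(1))(2\pi/n)^{2/3}.
\]
\end{theorem}

We derive the two consequences announced in the introduction before giving the proof.

\begin{corollary}\label{order}
There are absolute constants $c_1,c_2>0$ such that every Hilbert couple satisfies
\[
c_1\,\nu(\vec H)^{-2/3}\le2-\gamma(\vec H)\le c_2\,\nu(\vec H)^{-2/3}.
\]
In particular, $\gamma(\vec H)<2$ if and only if the two norms are equivalent on $H_0\cap H_1$.
\end{corollary}

\begin{proof}
The right inequality follows from (i) with $\beta=1/3$, and from $\gamma\ge1$ when $\nu$ is small. If $\nu=\infty$, the left inequality follows from Theorem \ref{hilb} and Lemma \ref{red}(b). If $\nu<\infty$, a greedy choice covers $\sigma(\vec H)\cap(0,\infty)$ by $\nu$ intervals of ratio $\nu+1$, and so by $2\nu$ intervals of ratio $\sqrt{\nu+1}$. Apply (ii) with $\beta=1/6$ and $n=\max(2\nu,n_0)$, where $n_0$ is a large absolute constant. Finally, $\nu<\infty$ exactly when $\sigma(\vec H)\cap(0,\infty)$ is bounded away from $0$ and $\infty$.
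\end{proof}

\begin{corollary}
Among Hilbert couples with $\|\cdot\|_1\le\|\cdot\|_0\le R\|\cdot\|_1$, the constant $\gamma$ is largest when the spectrum is $[1,R]$. Its value then satisfies \eqref{interval}.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{red}. Put $L=\log R$. Part (i) applies with $n\sim L/((\frac23+\beta)\log L)$, and part (ii) with $n\sim L/((\frac23-\beta)\log L)$. Let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(i)]
By Lemma \ref{red}(a) it suffices to consider $\vec H_F$ with $F=\{t_1,\dots,t_n\}$. We use Section \ref{below} with $p=q=2$ and $\rho=n^{2/3+\beta}$, and the notation of Lemma \ref{asym}. Note that $1+x_{k-1}^2$ and $1+y_k^2$ lie in $[1,4]$. By \eqref{fg}, $f_k^2\ge d_k/4\ge e/4$, so $\Delta_k/a_k\in[f_k/2,1]\subset[\sqrt e/4,1]$. Hence the $\tau_k$ increase when $n$ is large, and \eqref{low} holds.

We have $x_1=y_{n-1}=C-\sqrt{C^2-1}\ge1/4$. So \eqref{fg} gives $\tilde f_{k+1},\tilde g_k\ge1/8$ for $1\le k<n$, and $1/2\le g_k/f_k\le2$ for all $k$. Therefore $b_k/a_k\le256\,b_{k+1}/a_{k+1}$. For $j<k$ it follows that
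\[
a_kb_j\le16^{k-j}(a_jb_ja_kb_k)^{1/2}\le\tfrac12\,16^{k-j}(a_jb_j+a_kb_k).
\]
The last sum in \eqref{low} is thus $O(1/\rho)\langle a,b\rangle$. Hence $\gamma(\vec H_F)\ge\Gamma_n-O(1/\rho)$, and Lemma \ref{asym} finishes the proof.
\end{proof}

The rest of the section proves (ii). The sets $\sigma_k$ of Lemma \ref{red} are covered by $n+2$ intervals of the given ratio. After replacing $n$ by $n+2$, it therefore suffices to treat $\vec H_F$, where $F=\{t_1<\dots<t_m\}$ satisfies the covering hypothesis and $m$ is arbitrary. By Lemma \ref{dual} and continuity, we need only estimate $\langle a,b\rangle/M$ for $a,b\in(0,\infty)^m$, where $M=M(a,b)$. For a set $S$ of indices, $a_S$ denotes $a$ with the other coordinates replaced by zero.

\subsection{An estimate with a remainder term.}
Partition $\{1,\dots,m\}$ into \emph{cells} $I$ such that $t_j\le2t_i$ whenever $i,j\in I$. Write $\phi_j=\phi(t_j)$ and $\chi_j=\chi(t_j)$, and let $\phi_I,\chi_I$ be their maxima over $I$. Both $\phi_j$ and $\chi_j$ vary by a factor of at most $2$ on a cell.

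\begin{lemma}\label{rem}
For every such partition,
\[
\langle a,b\rangle+\frac1{48}\sum_I\frac{|a_I|^2|b_I|^2}{\phi_I\chi_I}\le2M .
\]
\end{lemma}

\begin{proof}
We have $(x+y)^2=\inf_{0<\theta<1}\bigl(x^2/(1-\theta)+y^2/\theta\bigr)$ for $x,y\ge0$. Minimizing coordinatewise gives
\begin{equation}\label{Kform}
K(t,a_S)^2=\inf_{0<\theta<1}\sum_{j\in S}\frac{a_j^2}{1-\theta+\theta t_j^2/t^2}.
\end{equation}
We claim that $K(t,a_S)\ge R_S(t)$ for all $S$ and $t$, where
\[
R_S(t)=\sum_I\sum_{j\in I\cap S}a_j^2\Bigl(\frac1{2\phi_j}+\frac{|a_I|^2+2|a_{I\setminus S}|^2}{48\phi_I^3}\Bigr)\min(1,t/t_j).
\]
We use induction on the size of $S$. Since $K(\cdot,a_S)$ is concave and non-decreasing, it suffices to check the claim at $t=t_i$ for $i\in S$. Let $I$ be the cell of $i$, and let $S'=S\setminus\{i\}$.

By \eqref{Kform}, $K(t_i,a_S)^2=\phi_i^2-v$ for some $v\ge|a_{I\setminus S}|^2/4$, and $K(t_i,a_{S'})^2=\phi_i^2-v-a_i^2$. Hence
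\[
K(t_i,a_S)-K(t_i,a_{S'})=\int_v^{v+a_i^2}\frac{dz}{2\sqrt{\phi_i^2-z}}
\ge\frac{a_i^2}{2\phi_i}+\frac{a_i^2(2v+a_i^2)}{8\phi_i^3}.
\]
On the other hand, $\min(1,t_i/t_j)\ge1/2$ for $j\in I$, so
\begin{align*}
R_S(t_i)-R_{S'}(t_i)
&\le\frac{a_i^2}{2\phi_i}+\frac{a_i^2\bigl(|a_I|^2+2|a_{I\setminus S}|^2-|a_{I\cap S'}|^2\bigr)}{48\phi_I^3}\\
&=\frac{a_i^2}{2\phi_i}+\frac{a_i^2\bigl(a_i^2+3|a_{I\setminus S}|^2\bigr)}{48\phi_I^3}.
\end{align*}
Comparing the two estimates proves the claim.

Take $S=\{1,\dots,m\}$ and integrate against $\mu_b^*$. This gives
\[
M\ge\sum_j\frac{a_j^2\chi_j}{2\phi_j}+\frac1{96}\sum_I\frac{|a_I|^4\chi_I}{\phi_I^3}.
\]
The same argument for the dual couple gives this inequality with $(a,\phi)$ and $(b,\chi)$ interchanged. Add the two inequalities and use $x+y\ge2\sqrt{xy}$.
\end{proof}

\subsection{Good and bad blocks.}
Put
\[
\eps=n^{-2/3},\qquad\rho=n^{2/3-\beta},\qquad\delta=n^{\beta/4}\eps,
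\]
so that $\rho\delta^3=o(\eps^2)$. From now on $n$ is large, and all $O$ and $o$ estimates are uniform in $F$, $a$ and $b$. Since $(2\pi)^{2/3}<4$, we may assume that
\begin{equation}\label{near}
\langle a,b\rangle\ge(2-4\eps)M .
\end{equation}

Cover $F$ from left to right by intervals $[T/\sqrt\rho,T\sqrt\rho]$, each starting at the first point not yet covered. This splits the indices into at most $n$ \emph{blocks} $G$. To a block with centre $T$ we attach the window $W_G=[T/(2n^2),2n^2T]$. Consecutive centres have ratio greater than $\rho\ge n^{1/3}$, so the windows have bounded overlap.

\begin{lemma}\label{good}
The blocks can be divided into three classes, called type $0$, type $1$ and bad, with the following properties.
\begin{itemize}
\item If $G$ has type $0$, then $\phi$ and $\chi$ vary by a factor $1+O(\delta)$ on $W_G$.
\item If $G$ has type $1$, then $\phi(t)/t$ and $t\chi(t)$ vary by a factor $1+O(\delta)$ on $W_G$.
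\item The sum of $\langle a_G,b_G\rangle$ over the bad blocks is $o(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Pi=\phi\chi$, $\theta=t\phi'/\phi$ and $\vartheta=-t\chi'/\chi$, using right derivatives. Then $\theta,\vartheta\in[0,1]$ and
\begin{equation}\label{diff}
d\Pi=(\theta-\vartheta)\Pi\,\frac{dt}t,\qquad d\theta=\theta(1-\theta)\frac{dt}t-\frac{d\mu_a}\phi .
\end{equation}
Integration by parts in \eqref{defM} gives
\[
M=\int\phi'\,(t\chi)'\,dt=\int\theta(1-\vartheta)\Pi\,\frac{dt}t .
\]
Since $\Pi$ tends to zero at $0$ and $\infty$, we also have $M=\int\vartheta(1-\theta)\Pi\,dt/t$. So the measure
\[
d\lambda=\chi\,d\mu_a+\bigl(\theta(1-\vartheta)+\vartheta(1-\theta)\bigr)\Pi\,\frac{dt}t
\]
has mass $3M$. The expression in the large parentheses is at least $|\theta-\vartheta|$, and at least $\min(\theta,1-\theta)$.

Let $\Pi_G=\max_{W_G}\Pi$, and call $G$ bad if $\lambda(W_G)>\delta\Pi_G$. By bounded overlap, $\sum_{\rm bad}\Pi_G=O(M/\delta)$. Each block splits into $O(\log n)$ cells, so Lemma \ref{rem} and \eqref{near} give
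\[
\sum_G\langle a_G,b_G\rangle^2/\Pi_G=O(\eps M\log n).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{\rm bad}\langle a_G,b_G\rangle=O\bigl(M\sqrt{\eps\delta^{-1}\log n}\,\bigr)=o(M).
\]

Suppose that $G$ is not bad. By \eqref{diff}, $\Pi\ge(1-\delta)\Pi_G$ on $W_G$, so $\int_{W_G}d\lambda/\Pi\le2\delta$. This integral bounds both $\int_{W_G}\min(\theta,1-\theta)\,dt/t$ and the total variation of $\theta$ on $W_G$. Thus either $\theta\le2/3$ throughout $W_G$, or else $\theta\ge1/3$ throughout $W_G$. In the first case $\int_{W_G}\theta\,dt/t\le4\delta$, and we assign type $0$. In the second case $\int_{W_G}(1-\theta)\,dt/t\le4\delta$, and we assign type $1$. These bounds give the assertions about $\phi$, and those about $\chi=\Pi/\phi$ follow.
\end{proof}

We now use the path of Section \ref{above}, chosen so that $t$ passes through all the windows. The pair $X,Y$ is ordered. Let $A_k$, $B_k$, $Q_k$ be as in Lemma \ref{path}. The next lemma will allow us to treat a block of type $0$ as a single coordinate.

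\begin{lemma}\label{corner}
Let $G=\{i,\dots,j\}$ have type $0$, and put $\bar A=A_j(1)$ and $\bar B=B_i(0)$. Then $[A_j,B_i]\ge(1-o(\eps^2))\bar A\bar B$.
\end{lemma}

\begin{proof}
Let $T$ be the centre of $G$, and let $r_-,r_0,r_+$ be times at which $t$ equals $n^{-2}T$, $T$, $n^2T$. On $[r_-,r_+]$ we have $t\xi_1\le2(\phi(t)-\phi(t/2))=O(\delta)\phi(T)$. Hence $\xi_0=(1+O(\delta))\phi(T)$ there.

By \eqref{omega}, $X_l=a_ls/(s+t_l^2)$. The gradient $z$ of $K(t,\cdot)$ at $a$ equals $X/\xi_0$ and satisfies $\|z\|_1^*\le t$. If $\xi_1>0$, then also $z_l=t(a_l-X_l)/(t_l^2\xi_1)$. So on $[r_-,r_+]$
\begin{equation}\label{opt}
\sum_lt_l^2X_l^2\le t^2\xi_0^2,\qquad\frac1s=\frac{\xi_1}{t\xi_0}=O(\delta/t^2).
\end{equation}
Since $t_l>T$ for $l>j$, the first inequality gives $A_j(r_-)^2\ge(1-n^{-4})\xi_0(r_-)^2$. In particular $\phi(T)=O(\bar A)$.

Put $Z=\bar A^2-A_j^2=\sum_{l\le j}(a_l^2-X_l^2)$. Then
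\begin{equation}\label{Z}
Z\le\frac2s\sum_{l\le j}t_l^2a_l^2 .
\end{equation}
Since $t_l^2\le\rho T^2$ for $l\le j$, this gives $Z(r_+)=O(n^{-3})\bar A^2$. Next,
\[
Z(r_-)\le Z(r_+)+\xi_0(r_+)^2-\xi_0(r_-)^2=O(\delta)\bar A^2 .
\]
Using \eqref{opt} again, we get
\[
\sum_{l\le j}t_l^2a_l^2\le\sum_{l\le j}t_l^2X_l(r_-)^2+\rho T^2Z(r_-)=O(\rho\delta)T^2\bar A^2 .
\]
Substitution in \eqref{Z} gives $Z(r_0)=O(\rho\delta^2)\bar A^2$.

Thus at the times $r_-,r_0,r_+$ the quantity $1-A_j/\bar A$ is $O(\delta)$, $O(\rho\delta^2)$, $O(n^{-3})$, respectively. The same argument applies to $b$, with $t,t_l,s$ replaced by $1/t,1/t_l,1/u$. It shows that $1-B_i/\bar B$ is $O(n^{-3})$, $O(\rho\delta^2)$, $O(\delta)$ at these times. Splitting $[0,1]$ at the three times, we conclude that
\[
\bar A\bar B-[A_j,B_i]=\int(\bar B-B_i)\,dA_j=O(n^{-3}+\rho\delta^3)\bar A\bar B=o(\eps^2)\bar A\bar B .\qedhere
\]
\end{proof}

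\subsection{Completion of the proof.}
Fix $0<c<(2\pi)^{2/3}$. The constants below may depend on $c$. Define $C>0$ by $1-C^2/4=e=c\eps$, and let $D$ be as in \eqref{D}. Since $\int_\R4D^{-2}dx=2\pi c^{-3/2}n$, there are $\zeta,L>0$, independent of $n$, and points $z_0<\dots<z_n$ within $L\sqrt\eps$ of $C/2$, such that
\[
\int_{z_{l-1}}^{z_l}4D^{-2}\,dx=1+\zeta,\qquad l=1,\dots,n.
\]
In this range $c\eps\le D=O(\eps)$. So $h=z_l-z_{l-1}$ satisfies $4h=(1+\zeta+o(1))D(z_l)^2$, and $1-z_{l-1}(C-z_l)=D(z_l)+O(h)$. By \eqref{D},
\begin{equation}\label{slack}
N(z_{l-1},C-z_l)^2=C^2-(\zeta+o(1))D(z_l)^2\le C^2-\tfrac12\zeta c^2\eps^2 .
\end{equation}

Split $\{1,\dots,m\}$ into consecutive \emph{groups}: each block of type $0$ is one group, and every other index is a group by itself. Attach numbers $(x,y)$ to the groups as follows. The $l$-th block of type $0$ receives $(z_{l-1},C-z_l)$. Any other group, preceded by exactly $l$ blocks of type $0$, receives $(z_l,C-z_l)$. For a group $G=\{i,\dots,j\}$ put
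\[
\Lambda_G=C[A_j,B_i]-xQ_{i-1}-yQ_j .
\]
The number $y$ of a group and the number $x$ of the next group have sum $C$. Since $A_j-A_{i-1}$ is non-decreasing by Lemma \ref{path}, we obtain
\begin{equation}\label{budget}
\sum_G\Lambda_G=C\sum_G[A_j-A_{i-1},B_i]\le C[\xi_0,\eta_0].
\end{equation}

Let $G$ be a block of type $0$. Apply \eqref{hold} with $f=|a_G|/\bar A$ and $g=|b_G|/\bar B$, and note that $Q_{i-1}\le\tilde f\bar A\bar B$ and $Q_j\le\tilde g\bar A\bar B$. By \eqref{slack} and Lemma \ref{corner},
\[
\langle a_G,b_G\rangle+xQ_{i-1}+yQ_j\le N(x,y)\bar A\bar B\le C[A_j,B_i].
\]
So $\Lambda_G\ge\langle a_G,b_G\rangle$.

Let $G=\{k\}$ be one of the other groups. Then $x+y=C$ and $xy=1-O(\eps)$. Apply \eqref{loc} with the parameters $\sqrt{x/y}$ and $\sqrt{y/x}$, for which $N=C/\sqrt{xy}$. This gives
\[
\Lambda_G\ge\sqrt{xy}\,[X_k,Y_k]=(1-O(\eps))[X_k,Y_k].
\]

Let $S$ be the union of the bad blocks. Dropping the non-negative terms which come from blocks of type $1$, we deduce from \eqref{budget} that
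\[
\sum_{\text{type }0}\langle a_G,b_G\rangle+(1-O(\eps))\sum_{k\in S}[X_k,Y_k]\le C[\xi_0,\eta_0].
\]
Now interchange the two spaces. This replaces $a_k,b_k,t_k,t$ by $a_k/t_k,t_kb_k,1/t_k,1/t$. It reverses the indices and the path, exchanges $X,Y$ with $X',Y'$, and exchanges the two types. So we also have
\[
\sum_{\text{type }1}\langle a_G,b_G\rangle+(1-O(\eps))\sum_{k\in S}[Y_k',X_k']\le C[\eta_1,\xi_1].
\]
Add these inequalities and use \eqref{split}, \eqref{area} and Lemma \ref{good}:
\[
\langle a,b\rangle\le CM+O(\eps)\langle a_S,b_S\rangle\le\bigl(2-c\eps+o(\eps)\bigr)M .
\]
Since $c<(2\pi)^{2/3}$ was arbitrary, this proves Theorem \ref{spec}(ii).\qed

\medskip
Theorem \ref{spec} gives the exact asymptotics of $2-\gamma(\vec H)$ when the packing numbers of the spectrum at the resolutions $n^{2/3\pm\beta}$ are close to each other for small $\beta$. For other spectra we have found only its order of magnitude. This leaves the following question.

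\begin{question}
Let $F=\{1,\rho,\dots,\rho^{n-1}\}$, where $\rho=\kappa n^{2/3}$ and $\kappa>0$ is fixed. Does $n^{2/3}(2-\gamma(\vec H_F))$ converge as $n\to\infty$, and to what function of $\kappa$?
\end{question}

\end{document}
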